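\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title[Isometries with finite corank]{A short proof of Mori's theorem\\ on isometries with finite corank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mori showed that a linear isometry with finite corank between unital C$^*$-algebras is, apart from finite-dimensional direct summands, a Jordan $^*$-homomorphism multiplied by a unitary. We give a short elementary proof, based on a second-order norm estimate and the choice of an element of maximal rank. The proof yields a sharp bound on the exceptional summand in terms of the corank. The same tools give a short proof of the version for self-adjoint parts.
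\end{abstract}

\maketitle

\section{Introduction}
The letters $\A$ and $\B$ stand for unital C$^*$-algebras, and $\A_{sa}$ is the real space of self-adjoint elements of $\A$. Ideals are two-sided. The \emph{corank} of a linear mapping is the codimension of its range. A \emph{Jordan $^*$-homomorphism} is a linear mapping that preserves adjoints and the product $x\circ y=xy+yx$. By polarization, a complex linear mapping $T$ is one as soon as $T(h)^*=T(h)$ and $T(h^2)=T(h)^2$ for all self-adjoint $h$.

Kadison \cite[Theorem 7]{K} proved that every linear isometry of $\A$ onto $\B$ is a Jordan $^*$-isomorphism followed by multiplication by a unitary. This paper concerns isometries that miss being onto by finitely many dimensions.

\subsection{Nonsurjective isometries}
Isometries between commutative C$^*$-algebras were described, on a closed subset of the spectrum of the target, by Holszty\'nski \cite{H}. Gutek, Hart, Jamison, and Rajagopalan \cite{GHJR} used this to treat corank $1$. In the noncommutative setting, Chu and Wong \cite{CW} showed that an isometry becomes a triple homomorphism when it is cut down by a suitable projection of $\B^{**}$, and Cheung, Li, and Poon \cite{CLP} studied matrix algebras. The case of finite corank was settled for all unital C$^*$-algebras by Mori \cite{M}.

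\subsection{Main results of this paper}
Our purpose is to give a simpler proof of the following theorem. The projections in it may be $0$ or $1$.

\begin{theorem}[Mori {\cite[Theorem 3]{M}}]\label{main}
For every linear isometry $\Phi\colon\A\to\B$ with finite corank, one can find central projections $p\in\A$ and $q\in\B$, with $p\A$ and $q\B$ finite-dimensional, and a decomposition
\[
\Phi(a)=\Phi_1(pa)+\Phi_2((1-p)a)+\Phi_3((1-p)a),\qquad a\in\A,
\]
with the following properties.
\begin{enumerate}[\rm (i)]
\item $\Phi_1\colon p\A\to q\B$ and $\Phi_2\colon(1-p)\A\to(1-q)\B$ are linear isometries.
\item $\Phi_2=vJ(\cdot)$, where $v=(1-q)\Phi(1)$ is unitary in $(1-q)\B$ and $J\colon(1-p)\A\to(1-q)\B$ is an injective unital Jordan $^*$-homomorphism with finite corank.
\item $\Phi_3\colon(1-p)\A\to q\B$ is linear, and $a\mapsto\Phi_1(pa)+\Phi_3((1-p)a)$ is a contraction.
\end{enumerate}
\end{theorem}

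We also reprove its real counterpart.

\begin{theorem}[Mori {\cite[Theorem 4]{M}}]\label{mainsa}
Every real linear isometry $\Phi\colon\A_{sa}\to\B_{sa}$ with finite corank has a decomposition as in Theorem \ref{main}, in which $\Phi_1,\Phi_2,\Phi_3$ are real linear mappings between the self-adjoint parts of the indicated algebras and $v$ is a central self-adjoint unitary of $(1-q)\B$. The mapping $J$ is still defined on all of $(1-p)\A$.
\end{theorem}

The proof of Theorem \ref{main} also gives an estimate that is not in \cite{M}: if the corank is $n$, one can take $\dim q\B\leq(n+1)^2/4$, with equality forced in some examples (Proposition \ref{bound}).

\subsection{Remarks on the proof}
We keep the outline of \cite{M}, which contains the only earlier proof known to us. One shows that the image of each unitary is unitary outside a finite-dimensional ideal, finds a single ideal that works for all of them, obtains a Jordan $^*$-homomorphism, and removes its kernel. The simplification is in how these steps are done.

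In \cite{M}, the first step requires a description of the extreme points of the unit ball of a finite-codimensional subspace, followed by an argument with approximately norming vectors \cite[Proposition 20, Lemma 34]{M}. Here it follows from one norm inequality. That inequality also bounds the relevant dimension \emph{uniformly} in the unitary, so in the second step we can simply pick a unitary for which the dimension is largest. This replaces the Baire category argument and the local Russo--Dye theorem of \cite[Lemma 35, Theorem 29]{M}, the latter of which rests on Kadison's Schwarz inequality and a lemma of Broise. The Kadison--St\o rmer decomposition of Jordan $^*$-homomorphisms is not needed either. Our proof of Theorem \ref{main} uses only continuous functional calculus and the first facts about C$^*$-algebras. For Theorem \ref{mainsa} we pass to the bidual, as Mori does, but a counting argument replaces the type decomposition and the three cases of \cite[Lemma 45]{M}.

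Several ingredients have precedents. Akemann and Weaver use an estimate like Lemma \ref{flat}(1), for partial isometries, in their geometric characterization of unitaries \cite[proof of Theorem 2]{AW}. Lemma \ref{flat}(2) is a form of Lumer's criterion for self-adjointness \cite{L}. Perturbing an element of maximal rank is a classical device for spaces of matrices \cite{F}. That unital unitary preservers are Jordan $^*$-homomorphisms is due to Russo and Dye \cite[Corollary 2]{RD}, and testing such mappings on $e^{ith}$ is a familiar method; see for instance \cite{BCP}. Lemmas \ref{ideal} and \ref{kernel} are known (compare \cite[Corollary 25, Lemmas 28, 30, 32]{M}). Everything we need from these sources is proved below.

\subsection{Structure of this paper}
Section \ref{prelim} contains four short lemmas. Section \ref{secmain} proves Theorem \ref{main} and then derives the bound and the case of corank $1$. Section \ref{secsa} proves Theorem \ref{mainsa}. We close with a question.

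\section{Preliminaries}\label{prelim}
\subsection{A norm estimate}
For $w\in\B$ with $\norm{w}\leq1$, consider the complex linear subspace
\[
\V_w=(1-ww^*)\B+\B(1-w^*w).
\]
In all estimates, $t$ is real and $O(\cdot)$ refers to $t\to0$.

\begin{lemma}\label{flat}
\begin{enumerate}[\rm (1)]
\item If $\norm{w}\leq 1$ and $y\in\V_w$, then $\norm{w+ty}\leq1+O(t^2)$.
\item If $u\in\A$ is unitary and $a\in\A$ satisfies $\norm{u+ta}\leq1+O(t^2)$, then $u^*a+a^*u=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $d=1-w^*w$, so that $0\leq d^2\leq d$. For $b\in\B$,
\[
\norm{w+tbd}^2=\left\lVert\begin{pmatrix}1&tb\end{pmatrix}\begin{pmatrix}w\\ d\end{pmatrix}\right\rVert^2
\leq\norm{1+t^2bb^*}\,\norm{w^*w+d^2}\leq1+t^2\norm{b}^2.
\]
This settles $y\in\B(1-w^*w)$, and taking adjoints settles $y\in(1-ww^*)\B$. For a sum, use $2\norm{w+t(y_1+y_2)}\leq\norm{w+2ty_1}+\norm{w+2ty_2}$.

(2) We have $1+t(u^*a+a^*u)\leq(u+ta)^*(u+ta)\leq1+O(t^2)$. Subtract $1$, divide by $t$, and let $t\to0$ from both sides.
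\end{proof}

\subsection{Finite-dimensional ideals}
\begin{lemma}\label{ideal}
Let $b\in\B_{sa}$ and $\dim\B b=m<\infty$. The ideal generated by $b$ has dimension at most $m^2$, and it equals $q\B$ for a central projection $q$.
\end{lemma}
\begin{proof}
As $b\B=(\B b)^*$, the span $\I$ of $(\B b)(b\B)$ is a self-adjoint ideal of dimension at most $m^2$. Being a finite-dimensional C$^*$-algebra, it has a unit $q$. For $x\in\B$ we have $qx=qxq=xq$, so $q$ is central and $\I=q\B$. Finally, $b^2\in\I$ gives $((1-q)b)^2=0$, whence $b\in\I$.
\end{proof}

\begin{lemma}\label{common}
Let $X$ be a real vector space and $F\colon X\to\B_{sa}$ a mapping such that $t\mapsto F(x+ty)$ is real analytic on $\mathbb{R}$ for all $x,y\in X$. Suppose that $m=\sup_{x}\dim\B F(x)$ is finite. Then, for some $x_0\in X$, the finite-dimensional ideal $q\B$ generated by $F(x_0)$ contains $F(X)$.
\end{lemma}
\begin{proof}
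Choose $x_0$ attaining the supremum, take $q$ from Lemma \ref{ideal}, and let $b_1F(x_0),\dots,b_mF(x_0)$ be a basis of $\B F(x_0)$. Fix $x\in X$ and put $F_t=F(x_0+t(x-x_0))$. The elements $qb_1F_t,\dots,qb_mF_t$ of $\B F_t$ are linearly independent at $t=0$, hence for all small $t$. By maximality they then span $\B F_t$, so $(1-q)F_t=0$ for small $t$. By analyticity this also holds at $t=1$.
\end{proof}

\subsection{Jordan $^*$-homomorphisms}
\begin{lemma}\label{kernel}
Let $T$ be a bounded Jordan $^*$-homomorphism from $\A$ to a C$^*$-algebra, with finite-dimensional kernel $\K$. Then $\K=p\A$ for a central projection $p$, and $T$ is isometric on $(1-p)\A$.
\end{lemma}
\begin{proof}
The space $\K$ is self-adjoint, and $\K\circ\A\subset\K$. Let $k_1,\dots,k_l$ be a self-adjoint basis of $\K$ and $k=\sum k_j^2$. All positive powers of $k$ lie in $\K$. Thus $k$ has finite spectrum, and its support projection $p$, a polynomial in $k$ without constant term, lies in $\K$. From $k_j^2\leq k$ we get $\K(1-p)=\{0\}$. Hence $px(1-p)=(p\circ x)(1-p)=0$ for all $x\in\A$, so $p$ is central. Now $\K=\K p\subset p\A=p\circ\A\subset\K$.

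For self-adjoint $h\in(1-p)\A$, the restriction of $T$ to $C^*(h)$ is an injective $^*$-homomorphism, so $\norm{T(h)}=\norm{h}$. Taking real and imaginary parts gives $\frac12\norm{a}\leq\norm{T(a)}\leq2\norm{a}$ on $(1-p)\A$. The identity $2xyx=x\circ(x\circ y)-x^2\circ y$ shows that $T$ commutes with the operation $a\mapsto aa^*a$, which cubes the norm. Applying it $j$ times gives $\frac12\norm{a}^{3^j}\leq\norm{T(a)}^{3^j}\leq2\norm{a}^{3^j}$ for every $j$. Therefore $\norm{T(a)}=\norm{a}$.
\end{proof}

\section{Proof of the main theorem}\label{secmain}
Let $\Phi\colon\A\to\B$ be a linear isometry with corank $n<\infty$.

\subsection{Isometries with finite corank}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: one unitary.} Let $u\in\A$ be unitary and $w=\Phi(u)$. If $\Phi(a)\in\V_w$, then $\norm{u+ta}=\norm{w+t\Phi(a)}\leq1+O(t^2)$ by Lemma \ref{flat}(1), so $u^*a+a^*u=0$ by Lemma \ref{flat}(2). The same applies to $ia$, and the two equations together give $a=0$. Thus
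\begin{equation}\label{transversal}
\V_w\cap\Phi(\A)=\{0\},\qquad\text{and hence}\qquad\dim\V_w\leq n.
\end{equation}

\emph{Step 2: one ideal.} For $h\in\A_{sa}$, put $w_h=\Phi(e^{ih})$ and
\[
F(h)=(1-w_h^*w_h)+(1-w_hw_h^*).
\]
Then $\B F(h)\subset\V_{w_h}+(\V_{w_h})^*$, so $\dim\B F(h)\leq2n$. Moreover, $F(h+tk)$ is an everywhere convergent power series in $t$, because $e^{i(h+tk)}$ is. Lemma \ref{common} provides a central projection $q$ with $\dim q\B<\infty$ and $(1-q)F(h)=0$ for all $h$. Both terms of $F(h)$ are positive, so $(1-q)\Phi(e^{ih})$ is unitary in $(1-q)\B$ for every $h\in\A_{sa}$.

\emph{Step 3: the Jordan $^*$-homomorphism.} In particular, $v=(1-q)\Phi(1)$ is unitary in $(1-q)\B$. The contraction $T=v^*\Phi(\cdot)\colon\A\to(1-q)\B$ is unital, and for $h\in\A_{sa}$ the element
\[
T(e^{ith})=T(1)+itT(h)-\tfrac12t^2T(h^2)+O(t^3)
\]
is unitary. Expand $T(e^{ith})^*T(e^{ith})=T(1)$. The coefficient of $t$ shows that $T(h)^*=T(h)$ for all $h\in\A_{sa}$. The coefficient of $t^2$ then shows that $T(h^2)=T(h)^2$. So $T$ is a unital Jordan $^*$-homomorphism, and
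\begin{equation}\label{factor}
(1-q)\Phi(a)=vT(a),\qquad a\in\A.
\end{equation}

\emph{Step 4: the decomposition.} By \eqref{factor}, $\Phi$ maps $\ker T$ injectively into $q\B$, so $\dim\ker T<\infty$. By Lemma \ref{kernel}, $\ker T=p\A$ for a central projection $p$, and the restriction $J$ of $T$ to $(1-p)\A$ is an isometric unital Jordan $^*$-homomorphism. Its range $v^*\Phi(\A)$ has codimension at most $n$ in $v^*\B=(1-q)\B$. Set
\[
\Phi_1=\Phi|_{p\A},\qquad\Phi_2=vJ(\cdot),\qquad\Phi_3=q\Phi(\cdot)|_{(1-p)\A}.
\]
Then $\Phi_1$ is an isometry into $q\B$, and $\Phi_2$ is an isometry into $(1-q)\B$. Finally, $\Phi_2((1-p)a)=(1-q)\Phi(a)$, and $\Phi_1(pa)+\Phi_3((1-p)a)=q\Phi(a)$ has norm at most $\norm{a}$.
\end{proof}

\subsection{The size of the remainder, and corank $1$}
The two results below are by-products and are not used elsewhere. Keep the projection $q$ just constructed, and write $q\B\cong\bigoplus_j\mathbb{M}_{k_j}$.

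\begin{proposition}\label{bound}
We have $\sum_j(2k_j-1)\leq n$, and consequently $\dim q\B\leq(n+1)^2/4$.
\end{proposition}
\begin{proof}
By Lemma \ref{common}, $q\B$ is generated by a single $F(h_0)$. Put $w=w_{h_0}$. The component of $w$ in each $\mathbb{M}_{k_j}$ is a nonunitary square matrix, so both $1-w^*w$ and $1-ww^*$ have nonzero components there. Hence $\V_w$ contains $e\mathbb{M}_{k_j}+\mathbb{M}_{k_j}f$ for some rank-one projections $e,f\in\mathbb{M}_{k_j}$. This space has dimension $2k_j-1$, so \eqref{transversal} gives the first inequality. The second follows because $(r+1)^2+(s+1)^2\leq(r+s+1)^2$ for $r,s\geq1$.
\end{proof}

For $k\geq2$, the isometry $\mathbb{M}_{k-1}\ni x\mapsto x\oplus0\in\mathbb{M}_k$ has corank $2k-1$ and forces $q=1$. Both inequalities are then equalities.

\begin{corollary}[Mori {\cite[Proposition 7]{M}}]
Suppose $n=1$. Either $\Phi$ is an injective unital Jordan $^*$-homomorphism multiplied by the unitary $\Phi(1)$, or $\dim q\B=1$ and $(1-q)\Phi(\cdot)$ is an isometry of $\A$ onto $(1-q)\B$.
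\end{corollary}
\begin{proof}
If $q=0$, then $p=0$ and the first alternative holds. Otherwise the preceding proof shows that $q\B$ is one-dimensional and contained in $\V_w$. By \eqref{transversal}, $\B=\Phi(\A)\oplus q\B$. Thus $p=0$ and $\Phi_2$ is onto.
\end{proof}

\section{Self-adjoint parts}\label{secsa}
Now let $\Phi\colon\A_{sa}\to\B_{sa}$ be a real linear isometry with corank $n<\infty$. We can no longer replace $a$ by $ia$, and the only unitaries available are the self-adjoint ones, which we call \emph{symmetries}. The next lemma takes the place of Step 1. It is a uniform version of \cite[Lemma 41]{M}, from which we borrow the idea of testing on off-diagonal elements $b+b^*$.

\begin{lemma}\label{symmetry}
If $s\in\A$ is a symmetry, then $\dim\B(1-\Phi(s)^2)\leq n^2+n$.
\end{lemma}
\begin{proof}
Put $w=\Phi(s)$ and $d=1-w^2$. Suppose that $y=\Phi(a)$ lies in $\V_w=d\B+\B d$. Lemma \ref{flat} gives $sa+as=0$, so $(s+ta)^2=1+t^2a^2$ and
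\begin{equation}\label{circle}
\norm{w+ty}^2=1+t^2\norm{y}^2,\qquad t\in\mathbb{R}.
\end{equation}

First let $y=dbd\in\Phi(\A_{sa})$ with $b\in\B_{sa}$. Since $\pm w\leq1-d/2$ and $\pm y\leq\norm{b}d$, we have $\norm{w+ty}\leq1$ for small $t$. So $y=0$ by \eqref{circle}, and therefore $\dim d\B d\leq n$. As $d\B d$ contains $d^2g(w)$ for every continuous $g$, the spectrum of $w$ has at most $n$ points in $(-1,1)$. The spectral projections $e_\lambda$ of $w$ thus belong to $\B$.

Next let $y=b+b^*\in\Phi(\A_{sa})$ with $b\in e_\lambda\B e_\mu$, where $\lvert\lambda\rvert<1$ and $\mu=\pm1$. Then $y\in\V_w$ and $wy+yw=(\lambda+\mu)y$, so \eqref{circle} yields
\[
t(\lambda+\mu)y+t^2y^2\leq(w+ty)^2\leq1+t^2\norm{y}^2.
\]
Evaluating the outer terms at a spectral value $r$ of $y$ with $\lvert r\rvert=\norm{y}$ gives $t(\lambda+\mu)r\leq1$ for all real $t$. Hence $y=0$. Since $b\mapsto b+b^*$ is real linear and injective on $e_\lambda\B e_\mu$, we get $2\dim e_\lambda\B e_\mu\leq n$.

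The space $d\B=(\B d)^*$ is the sum of $d\B d$ and at most $2n$ such spaces $e_\lambda\B e_\mu$, and the bound follows.
\end{proof}

\begin{lemma}\label{central}
There is a central projection $q_0\in\B$ with $\dim q_0\B<\infty$ such that $v_0=(1-q_0)\Phi(1)$ is a central symmetry of $(1-q_0)\B$.
\end{lemma}
\begin{proof}
Put $w=\Phi(1)$. For $b\in\B_{sa}$ we have $w+it[w,b]=e^{-itb}we^{itb}+O(t^2)$. If $i[w,b]=\Phi(a)$, it follows that $\norm{1+ta}\leq1+O(t^2)$, so $a=0$ by Lemma \ref{flat}(2). Hence $\dim[w,\B]\leq n$. The identity $[w,b]x=[w,bx]-b[w,x]$ now shows that $\dim[w,b]\B\leq2n$ for each $b$. Apply Lemma \ref{ideal} to the members of a self-adjoint basis of $[w,\B]$ and, using Lemma \ref{symmetry}, to $1-w^2$. Let $q_0$ be the supremum of the finitely many central projections obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsa}]
Let $\M=\A^{**}$ and $\N=\B^{**}$. The bidual mapping $\Phi^{**}\colon\M_{sa}\to\N_{sa}$ is an isometry extending $\Phi$. Its range is $\Phi(\A_{sa})^{\perp\perp}$, so its corank is again $n$. Take $q_0$ and $v_0$ from Lemma \ref{central}; they remain central in $\N$. The mapping $\Psi=v_0\Phi^{**}(\cdot)\colon\M_{sa}\to(1-q_0)\N_{sa}$ is a unital contraction, hence positive. Define
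\[
D(h)=\Psi(h^2)-\Psi(h)^2,\qquad h\in\M_{sa}.
\]
For a symmetry $s\in\M$ we have $D(s)=(1-q_0)(1-\Phi^{**}(s)^2)$. By Lemmas \ref{symmetry} and \ref{ideal}, the ideal $\I_s$ of $\N$ generated by $D(s)$ has dimension at most $L=(n^2+n)^2$. We claim that
\begin{equation}\label{claim}
\dim\N D(h)\leq2L\qquad\text{for all }h\in\M_{sa}.
\end{equation}

Linear independence survives small perturbations, so by the spectral theorem it suffices to treat $h$ with finite spectrum. Let $e_1,\dots,e_m$ be its nonzero spectral projections and $X$ their real span. The set $S$ of the $2^m$ symmetries $\sum\pm e_i$ spans $X$. For $x=\sum x_ie_i\in X$ we have the following instance of Kadison's inequality \cite{K2}:
\[
D(x)=\sum_i(x_i-\Psi(x))\Psi(e_i)(x_i-\Psi(x))\geq0.
\]
Also $D(tx)=t^2D(x)$ and $D(x+y)+D(x-y)=2D(x)+2D(y)$. It follows that $X_z=\{x\in X\mid zD(x)=0\}$ is a linear subspace for every central projection $z\in\N$.

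Write the finite-dimensional ideal $\I=\sum_{s\in S}\I_s$ as a direct sum of simple ideals $z_j\N$, with $z_j$ central projections. For $z=1-\sum z_j$ we have $S\subset X_z$, so $X_z=X$ and $D(h)\in\I$. On the other hand, each $X_{z_j}$ is a proper subspace of $X$, since $z_j\I\neq\{0\}$, so it omits some $e_i$. Two members of $S$ that differ only in the sign of this $e_i$ cannot both lie in $X_{z_j}$. Thus $z_jD(s)\neq0$, and so $z_j\N\subset\I_s$, for at least half of all $s\in S$. Summing over $j$ gives
\[
2^{m-1}\dim\I\leq\sum_{s\in S}\dim\I_s\leq2^mL,
\]
which proves \eqref{claim}.

The restriction of $D$ to $\A_{sa}$ takes values in $\B_{sa}$ and is polynomial along lines. By \eqref{claim} and Lemma \ref{common}, its range lies in a finite-dimensional ideal $q_1\B$. Put $q=q_0\vee q_1$. Then $v=(1-q)\Phi(1)$ is a central symmetry of $(1-q)\B$, and the mapping $h\mapsto v\Phi(h)=(1-q)\Psi(h)$ on $\A_{sa}$ preserves squares. Its complex linear extension $T\colon\A\to(1-q)\B$ is therefore a bounded unital Jordan $^*$-homomorphism that satisfies \eqref{factor} on $\A_{sa}$. The kernel and range of $T$ are the complexifications of those of $T|_{\A_{sa}}$, so the former is finite-dimensional and the latter has finite codimension. Step 4 of the proof of Theorem \ref{main}, with $\Phi_1,\Phi_2,\Phi_3$ defined on self-adjoint parts, now gives the decomposition.
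\end{proof}

\section{A question}
Proposition \ref{bound} fails for self-adjoint parts. For $k\geq2$, the isometry $(x,t)\mapsto x\oplus(-t)$ from $(\mathbb{M}_{k-1}\oplus\mathbb{C})_{sa}$ to $(\mathbb{M}_k)_{sa}$ has corank $2k-2$, and it forces $q=1$ because the image of the unit is not central.

\begin{question}
In Theorem \ref{mainsa}, can one always take $\dim q\B\leq(n+2)^2/4$, where $n$ is the corank?
\end{question}

\end{document}
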